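\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{A short proof of regularity and decay for weak solutions to the
two-dimensional Navier--Stokes equations with density-dependent viscosity and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
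Peng and Wang recently constructed global weak solutions of the two-dimensional
nonhomogeneous incompressible Navier--Stokes equations that gain regularity for positive
times and decay for large times. The density is only bounded and may vanish, the initial
velocity is only square integrable, and the viscosity has small relative oscillation.
We give a short proof of their theorems, with one argument for the periodic, Dirichlet and
Cauchy problems. We mollify the viscosity and leave the convecting velocity untouched.
The approximation then affects the energy identities through a single commutator, which
is bounded by the velocity gradient.
\end{abstract}

\section{Introduction}

An incompressible fluid with density $\rho$, velocity $u$ and pressure $P$ in a
two-dimensional domain $\Om$ is governed by
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\dv(2\mu(\rho)d)+\na P=0,\\
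\dv u=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{cases}
\end{equation}
Here $d=d(u)=\frac12(\na u+(\na u)^T)$, and $\mu$ is a positive continuous function on
$[0,\infty)$. We study three problems:
\begin{description}
\item[(i)] (Periodic problem) $\Om=\mt^2$;
\item[(ii)] (Dirichlet problem) $\Om$ is a smooth bounded connected domain, and $u=0$ on
$\partial\Om$;
\item[(iii)] (Cauchy problem) $\Om=\mr^2$, with finite mass and finite energy.
\end{description}

For constant viscosity, global weak solutions were obtained by Kazhikhov \cite{Ka} for
positive density and by Simon \cite{Si90} in the presence of vacuum. Regularity with vacuum
has been studied by L\"u--Shi--Zhong \cite{LSZ} and Danchin--Mucha \cite{DM}, and for $L^2$
velocities by Hao--Shao--Wei--Zhang \cite{HSWZ} in the plane and Wang \cite{Wa} in bounded
domains.

For density-dependent viscosity, weak solutions are due to Lions \cite{Li}. Desjardins
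\cite{De} found more regular ones on $\mt^2$ when $u_0\in H^1$ and $\mu(\rho_0)$ is
uniformly close to a constant. Strong solutions, which require more regularity of the
density, are treated in \cite{HW,PZ,FLW}. Peng and Wang \cite{PW} extended Desjardins'
theorem to $u_0\in L^2$ and to all three problems, and added bounds that are pointwise in
time as well as decay rates. The purpose of this paper is to prove their results more simply.

We first fix notation. We write $\|\cdot\|_p$ for the $L^p$ norm, $B_N=\{|x|<N\}$,
$(\na u)_{ij}=\partial_ju^i$ and $\dot f\triangleq f_t+u\cdot\na f$. The standard mollifier of
width $\eta$ is $\omega_\eta$. The space $C^\infty_{0,\sigma}$ consists of the smooth
divergence-free fields with compact support (all smooth divergence-free fields on $\mt^2$).
Its closures in $L^2$ and $H^1$ are $L^2_\sigma$ and $V$, and $\hat P$ is the orthogonal
projection onto $L^2_\sigma$. On $\mt^2$ and $\mr^2$ we put
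$R_i=\partial_i(-\Delta)^{-1/2}$ and $Q_{ij}=-R_iR_j$, so that $Q=I-\hat P$, and
$(\hat P\otimes QM)_{ij}=\hat P_{ik}Q_{j\ell}M_{k\ell}$ for a matrix field $M$.

The data satisfy
\begin{equation}\label{data}
0\le\rho_0\le\bar\rho,\qquad \rho_0\not\equiv0,\qquad \rho_0\in L^1,\qquad u_0\in L^2_\sigma,
\end{equation}
and we set
\[
\underline\mu\triangleq\min_{[0,\bar\rho]}\mu,\qquad
\bar\mu\triangleq\max_{[0,\bar\rho]}\mu,\qquad
\delta\triangleq\inf_{c>0}\Big\|\frac{\mu(\rho_0)}c-1\Big\|_{\infty}.
\]

\begin{definition}\label{def}{\rm
We call $(\rho,u,P)$ a global weak solution of \eqref{ns} if the following hold.
\begin{description}
\item[(i)] The density is nonnegative and bounded, and $\rho\in C([0,\infty);L^q)$ for
$1\le q<\infty$. For every $T$, $u\in L^2(0,T;V)$ if $\Om\ne\mr^2$, while
$u\in L^2(0,T;H^1_\loc)$ and $\na u\in L^2(0,T;L^2)$ if $\Om=\mr^2$. Moreover
$\rho|u|^2\in L^\infty(0,\infty;L^1)$ and $\hat P(\rho u)\in C([0,\infty);L^2_w)$.
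\item[(ii)] We have $\dv u=0$, and for all $\varphi,\psi\in C_c^\infty(\Om\times[0,\infty))$ with
$\dv\psi=0$,
\begin{gather}
\int\rho_0\varphi(0)\,dx+\iint(\rho\varphi_t+\rho u\cdot\na\varphi)\,dxdt=0,\notag\\
\int\rho_0u_0\cdot\psi(0)\,dx+\iint\big(\rho u\cdot\psi_t+\rho u\otimes u:\na\psi
-2\mu(\rho)d:\na\psi\big)\,dxdt=0.\label{weak}
\end{gather}
\item[(iii)] For almost every $t>0$,
\begin{equation}\label{ei}
\int\rho|u|^2(t)\,dx+4\int_0^t\!\!\int\mu(\rho)|d|^2\,dxds\le\int\rho_0|u_0|^2\,dx.
\end{equation}
\end{description}}
\end{definition}

The three theorems share most of their conclusions, so we list these once. They are
understood for all $0<\tau<T<\infty$, $1\le q<\infty$ and $4\le p<p^*$, where $p^*$ is given
in each theorem and $p^*=\infty$ if $\delta=0$:
\begin{gather}
\begin{cases}
\mu(\rho)\in L^\infty(\Om\times(0,T))\cap C([0,T];L^q_\loc(\overline\Om)),\qquad
\na u\in L^\infty(\tau,T;L^2\cap L^p),\\
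\sqrt\rho\,\dot u,\ \ \na P-\dv(2\mu(\rho)d)\in L^\infty(\tau,T;L^2);
\end{cases}\label{c1}\\
\na\big(P+R_iR_j(2\mu(\rho)d_{ij})\big),\ \ \na\big(\hat P\otimes Q(2\mu(\rho)d)\big)
\in L^\infty(\tau,T;L^2);\label{c2}\\
\begin{cases}
u\in L^\infty(\tau,T;H^1),\quad\sqrt\rho\,u_t\in L^\infty(\tau,T;L^2),\quad
P\in L^\infty(\tau,T;L^p),\quad\int P\,dx=0,\\
\|\na u(t)\|_p+\|P(t)\|_p\le Ce^{-\alpha t/2}\quad\text{for }t\ge1.
\end{cases}\label{c3}
\end{gather}
Below, $\alpha>0$ depends only on $\bar\rho,\underline\mu,\Om$, and $C$ only on
$p,\bar\rho,\underline\mu,\bar\mu,\|u_0\|_2,\Om$.

\begin{theorem}[Periodic problem]\label{t1}
There are absolute constants $\varepsilon_1,C_0>0$ with the following property. If
$\Om=\mt^2$, \eqref{data} holds and $\delta<\varepsilon_1$, then \eqref{ns} has a global weak
solution satisfying \eqref{c1}, \eqref{c2} and \eqref{c3}, with $1/p^*=2C_0\delta$.
\end{theorem}

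\begin{theorem}[Dirichlet problem]\label{t2}
For each smooth bounded connected $\Om$ there are $\varepsilon_2>0$ and a continuous strictly
decreasing function $\tilde C:(0,\varepsilon_2)\to(4,\infty)$ with the following property. If
\eqref{data} holds and $\delta<\varepsilon_2$, then \eqref{ns} has a global weak solution
satisfying \eqref{c1} and \eqref{c3}, with $p^*=\tilde C(\delta)$.
\end{theorem}

\begin{theorem}[Cauchy problem]\label{t3}
There are an absolute constant $\varepsilon_3>0$ and a continuous strictly decreasing function
$\bar C:(0,\varepsilon_3)\to(4,\infty)$ with the following property. If $\Om=\mr^2$,
\eqref{data} holds and $\delta<\varepsilon_3$, then \eqref{ns} has a global weak solution
satisfying \eqref{c1} and \eqref{c2}, with $p^*=\bar C(\delta)$, and
\begin{equation}\label{c4}
\|\na u(t)\|_p^2\le Ct^{-2+2/p}\le Ct^{-1}\quad\text{for }t\ge1.
\end{equation}
\end{theorem}

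\begin{remark}
These are Theorems 1.1--1.3 of \cite{PW}. The $L^2(\tau,T)$ statements there follow from the
$L^\infty(\tau,T)$ ones. Our constants $C$ do not involve $\|\rho_0\|_1$.
\end{remark}

\begin{remark}
We shall see that $u_t$ and $\dot u$ are locally square integrable for $t>0$, also in the
vacuum. So $\sqrt\rho\,u_t$ and $\sqrt\rho\,\dot u$ are ordinary products of functions.
\end{remark}

Let us describe the proof. As in \cite{PW}, it rests on Hoff's two estimates for $\dot u$
\cite{Ho}, and one needs an approximation that preserves both. In \cite{PW} the convecting
velocity is replaced by a smoothed field $v$. The second estimate then contains the gradient
of the material derivative of $v$. In a domain with boundary this calls for a mollifier
corrected by a Stokes problem, a further Stokes system with nonzero divergence, a right
inverse of the divergence, and a boundary layer estimate for $v-u$ (see
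\cite[Section 3.2]{PW}).

All of this disappears if we convect by $u$ itself and replace only the viscosity by a
mollified coefficient $\nu$. The price is that $\nu$ is no longer transported. However,
$\dot\nu$ is a commutator of DiPerna--Lions type, and
\[
\|\dot\nu\|_q\le C\|\na u\|_q
\]
uniformly in the mollification. The terms it creates have the same size as terms that are
already present. Since $\nu$ has no boundary condition to satisfy, one computation covers
all three problems. Since $\nu$ is smooth in space, the approximate problem can be solved by
the Galerkin method, which we do in full.

The remaining steps also become shorter. A brief Fourier proof of Wente's inequality replaces
Hardy--BMO duality. Averaging two unweighted Gronwall inequalities over the starting time
gives the smoothing and the decay together. The bound on $\na\dot u$ makes the velocities
converge locally uniformly for $t>0$, so the compactness theory of \cite{Li} for the
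momentum is not needed.

Several ingredients are borrowed. The splitting of the Stokes system in Lemma \ref{ell}, the
extension of the pressure, and the use of the Cayley--Hamilton identity follow \cite{PW}. On
the torus the perturbation argument goes back to \cite{De}. The viscosity is already mollified,
along with the velocity, in \cite[Section 2.4]{Li}. Lemma \ref{wente} is classical \cite{We},
and the exponent $2/3$ in its proof is familiar from estimates for Jacobians \cite{BN}. The
Galerkin scheme is Kazhikhov's \cite{Ka}, and bounding $\na\rho$ by Trudinger's inequality is
an idea of Desjardins \cite{De2}. No result of \cite{PW} is used.

Section \ref{s2} collects the classical tools and introduces the approximate problem.
Section \ref{s3} contains the uniform estimates. In Section \ref{s4} we solve the approximate
problem and pass to the limit.

\section{Preliminaries}\label{s2}

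Let $G=\Om$ in the periodic and Dirichlet problems, and let $G$ be any disc $B_N$ in the Cauchy
problem. Until the end of Proposition \ref{ex}, spaces and integrals refer to $G$ unless we
say otherwise. On the torus $H^1_0$ means $H^1$, and we put $\mm=\mt^2$. In the other cases we
put $\mm=\mr^2$ and extend elements of $H_0^1$ by zero to $\mm$.

Inequalities \eqref{gn}, \eqref{we}, \eqref{st1} and \eqref{st2} below are invariant under
dilations. Their constants on $B_N$ are therefore those on $B_1$.

\begin{lemma}[Gagliardo--Nirenberg, Trudinger; see \cite{AF}]
If $f\in H^1$ has zero mean and $2\le p<\infty$, then
\begin{equation}\label{gn}
\|f\|_p\le C\|f\|_2^{2/p}\|\na f\|_2^{1-2/p}.
\end{equation}
There are also $\gamma_0,C>0$, depending on $G$, such that
\begin{equation}\label{tru}
\int e^{\gamma_0|f|^2}dx\le C\quad\text{whenever }\|f\|_{H^1}\le1.
\end{equation}
\end{lemma}

We shall also use the identity $2\|d(w)\|_2^2=\|\na w\|_2^2+\|\dv w\|_2^2$ for $w\in H_0^1$,
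which follows by integration by parts.

\begin{lemma}[Wente]\label{wente}
If $\pi\in H^1$ has zero mean, $w\in H^2\cap V$ and $\phi\in (H_0^1)^2$, then
\begin{equation}\label{we}
\Big|\int\pi\tr(\na w\na\phi)\,dx\Big|\le C\|\na\pi\|_2\|\na w\|_2\|\na\phi\|_2.
\end{equation}
\end{lemma}
\pf If $G\ne\mt^2$, the extension theorem and Poincar\'e's inequality extend $\pi$ to an
element of $H^1(\mm)$ whose gradient has $L^2$ norm at most $C\|\na\pi\|_2$. Let
$J(f,g)=\partial_1f\partial_2g-\partial_2f\partial_1g$. Since $\dv w=0$,
\[
\tr(\na w\na\phi)=-J(w^1,\phi^2)-J(\phi^1,w^2).
\]
By density it is enough to estimate $\int_\mm f_1J(f_2,f_3)$ for $f_k\in C_c^\infty(\mm)$. If
$\xi_1+\xi_2+\xi_3=0$, the three numbers $|\xi_j\wedge\xi_k|$, $j<k$, are equal. Hence each is at
most $(|\xi_1||\xi_2||\xi_3|)^{2/3}$. Let $\tilde f_k$ have Fourier transform
$|\xi|^{2/3}|\hat f_k|$. By Plancherel's theorem, H\"older's inequality and the embedding
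$\dot H^{1/3}\subset L^3$,
\[
\Big|\int_\mm f_1J(f_2,f_3)\,dx\Big|\le C\int_\mm\tilde f_1\tilde f_2\tilde f_3\,dx
\le C\prod_k\|\tilde f_k\|_{L^3(\mm)}\le C\prod_k\|\na f_k\|_{L^2(\mm)}.
\]
This proves \eqref{we}.\epf

\begin{lemma}[DiPerna--Lions]\label{dl}
Let $u\in L^2(0,T;H^1_\loc(\mm))$, $\na u\in L^2(\mm\times(0,T))$, $\dv u=0$ and
$1\le q<\infty$.

{\rm(i)} For $\theta_0\in L^\infty(\mm)$, the equation $\theta_t+\dv(\theta u)=0$ has exactly one
bounded weak solution with datum $\theta_0$. It lies in $C([0,T];L^q_\loc)$, and in
$C([0,T];L^q(\mm))$ if $\theta_0\in L^q(\mm)$. For continuous $\chi$, the solution with datum
$\chi(\theta_0)$ is $\chi(\theta)$. In particular, $\theta$ obeys the same upper and lower bounds
as $\theta_0$.

{\rm(ii)} Let $u^n$ be fields of the same kind with $u^n\to u$ in $L^1_\loc(\mm\times[0,T])$, and
let $\theta_0^n\to\theta_0$ boundedly almost everywhere. Then $\theta^n\to\theta$ in
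$L^q_\loc(\mm\times[0,T])$.
\end{lemma}
\pf Part (i) is proved in \cite[Section II]{DL}; see \cite[Section 2.3]{Li} for the torus. In
the plane it requires $u/(1+|x|)\in L^1(0,T;L^1+L^\infty)$. This holds because
$\|u-\omega_1*u\|_{L^2(\mr^2)}\le\|\na u\|_{L^2(\mr^2)}$ and
$|\omega_1*u(x)|\le C(\|u\|_{L^2(B_1)}+|x|\|\na u\|_{L^2(\mr^2)})$. For (ii), any weak-$*$ limits of
$\theta^n$ and $(\theta^n)^2$ solve the limit equation with data $\theta_0$ and $\theta_0^2$. By (i)
they equal $\theta$ and $\theta^2$, so the convergence is strong.\epf

Next we recall the estimates for the constant coefficient Stokes system. See
\cite[Theorem IV.6.1]{Ga} for bounded domains. On the torus they follow from Fourier series
and the Calder\'on--Zygmund theorem \cite[Chapter II]{St}.

\begin{lemma}\label{stokes}
The problem $-\Delta w+\na\pi=f$, $w\in V$, $\int\pi\,dx=0$, has a unique solution for each
$f\in H^{-1}$. (On $\mt^2$, $f$ must have zero mean and $w$ is unique up to a constant.) For
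$2\le p<\infty$ it satisfies
\begin{align}
&\|\na^2w\|_2+\|\na\pi\|_2\le C\|f\|_2&&\text{if }f\in L^2,\label{st1}\\
&\|\na w\|_p\le K_p\|M\|_p,\quad\|\pi\|_p\le C\|M\|_p&&\text{if }f=\dv M,\ M\in L^p.\label{st2}
\end{align}
The best constant $K_p$ satisfies $K_2\le1$ and, by interpolation, is locally bounded in $p$.
On $\mt^2$, $K_p\le C_0p/2$ for an absolute constant $C_0$.
\end{lemma}

We can now specify the constants in the theorems. Choose a continuous, strictly increasing,
unbounded function $\kappa$ on $[4,\infty)$ with $\kappa(p)\ge K_p$, taking $\kappa(p)=C_0p/2$ on
$\mt^2$. Let $A=-\hat P\Delta$ be the Stokes operator. By \eqref{st1} there is $\Lambda\ge1$ with
$\|\Delta w\|_2\le\Lambda\|Aw\|_2$ on $H^2\cap V$. We assume from now on that
\begin{equation}\label{small}
\delta<\varepsilon\triangleq\min\Big\{\frac1{4\kappa(4)},\frac1{2\Lambda}\Big\},
\qquad\text{and we set}\quad p^*\triangleq\kappa^{-1}\Big(\frac1{4\delta}\Big).
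\end{equation}
This defines $\varepsilon_1,\varepsilon_2,\varepsilon_3$, and $p^*>4$ has the form required in each
theorem. Note that $2\delta K_p\le\frac12$ for $4\le p<p^*$.

Let $\mu_-$ and $\mu_+$ be the essential infimum and supremum of $\mu(\rho_0)$ on $\Om$. The
infimum defining $\delta$ is attained at $c\triangleq(\mu_-+\mu_+)/2$, and $\mu_\pm=(1\pm\delta)c$.
Put $\beta\triangleq\min\{\mu_+,\max\{\mu_-,\mu\}\}$, so that $\beta(\rho_0)=\mu(\rho_0)$ almost
everywhere in $\Om$. Our approximate problem is
\begin{equation}\label{ap}
\begin{cases}
\rho_t+\dv(\rho u)=0\ \text{ in }\mm,\qquad \nu=\omega_\eta*\beta(\rho),\\
\rho\dot u=\dv(2\nu d)-\na P\ \text{ in }G,\qquad u(t)\in V,\qquad\int P\,dx=0,\\
(\rho,u)|_{t=0}=(\rho_0^\eta,u_0^\eta),
\end{cases}
\end{equation}
where
\begin{equation}\label{apdata}
\rho_0^\eta\in C^\infty(\mm),\qquad0<\inf\rho_0^\eta\le\rho_0^\eta\le\bar\rho,\qquad
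u_0^\eta\in C^\infty_{0,\sigma}(G),\qquad\|u_0^\eta\|_2\le\|u_0\|_{L^2(\Om)}.
\end{equation}
We call a solution \emph{regular} if, for all $0<\tau<T<\infty$,
\begin{equation}\label{reg}
\begin{cases}
u\in L^2(0,T;H^2)\cap H^1(0,T;L^2),\qquad\rho_t,\na\rho\in L^\infty(0,T;L^4),\\
u\in H^1(\tau,T;H^2)\cap H^2(\tau,T;L^2),\qquad P\in H^1(\tau,T;H^1).
\end{cases}
\end{equation}

\begin{lemma}\label{com}
Let $u\in L^\infty(0,T;L^2)\cap L^2(0,T;V)$, and let $\rho,\nu$ be given by the first line of
\eqref{ap}. Then $\underline\mu\le\nu\le\bar\mu$ and $|\nu-c|\le\delta c$. The functions $\na\nu$,
$\nu_t$, $\na\nu_t$ are bounded in terms of $\eta$, $\bar\mu$ and $\sup_t\|u\|_2$. With an absolute
constant $C$,
\begin{equation}\label{nudot}
\|\dot\nu\|_q\le C\bar\mu\|\na u\|_q,\qquad 2\le q<\infty.
\end{equation}
\end{lemma}
\pf The bounds on $\nu$ are those of $\beta$. By Lemma \ref{dl}, $h=\beta(\rho)$ is transported, so
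$\nu_t=-\dv\big(\omega_\eta*(hu)\big)$. This gives the bounds on the derivatives, and also
\[
\dot\nu(x)=\int_{\mr^2}\na\omega_\eta(z)\cdot\big(u(x)-u(x-z)\big)h(x-z)\,dz.
\]
Now \eqref{nudot} follows because $\|u-u(\cdot-z)\|_q\le|z|\|\na u\|_q$ and
$\int|z||\na\omega_\eta|\,dz$ does not depend on $\eta$.\epf

\section{A priori estimates}\label{s3}

Let $(\rho,u,P)$ be a regular solution of \eqref{ap}, \eqref{apdata}, and let $4\le p<p^*$. In this
section $C$ depends only on $p,\bar\rho,\underline\mu,\bar\mu,\|u_0\|_2$ and $\Om$. In particular, it is
independent of $\eta$, of the lower bound of the density, and of the radius $N$. Write
\[
X\triangleq\|\na u\|_2,\qquad Y\triangleq\|\sqrt\rho\,\dot u\|_2,\qquad Z\triangleq\|\na\dot u\|_2,
\qquad D\triangleq\int\nu|d|^2dx,
\]
so that $\underline\mu X^2\le2D\le\bar\mu X^2$. We begin with estimates at a fixed time.

\begin{lemma}\label{ell}
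For all $\phi\in(H_0^1)^2$,
\begin{equation}\label{e1}
\|\na u\|_p\le CX^{2/p}Y^{1-2/p},\qquad
\Big|\int P\tr(\na u\na\phi)\,dx\Big|\le CXY\|\na\phi\|_2.
\end{equation}
In particular $\|\na u\|_4^2\le CXY$. If $\Om\ne\mr^2$, then also $\|P\|_p\le C(X+Y)$.
\end{lemma}
\pf By Lemma \ref{stokes} we can write $(u,P)=(u_1,P_1)+(u_2,P_2)$, where $u_k\in V$,
$\int P_k\,dx=0$ and
\[
-c\Delta u_1+\na P_1=-\rho\dot u,\qquad-c\Delta u_2+\na P_2=\dv\big(2(\nu-c)d\big).
\]
From \eqref{st1}, \eqref{st2} and \eqref{small},
\[
\|\na^2u_1\|_2+\|\na P_1\|_2\le CY,\qquad\|\na u_2\|_2\le X,\qquad
\|\na u_2\|_p\le\tfrac12\|\na u\|_p,\qquad\|P_2\|_p\le C\|\na u\|_p.
\]
Thus $\|\na u\|_p\le2\|\na u_1\|_p$ and $\|\na u_1\|_2\le2X$. Since $\na u_1$ has zero mean, \eqref{gn}
gives the first inequality. For the second, apply Lemma \ref{wente} to $P_1$. The part
containing $P_2$ is at most $\|P_2\|_4\|\na u\|_4\|\na\phi\|_2\le CXY\|\na\phi\|_2$. Finally, on the
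fixed domain $G=\Om$ we have $\|P\|_p\le C\|\na P_1\|_2+C\|\na u\|_p\le C(X+Y)$.\epf

\begin{lemma}\label{hoff}
There is a function $F$ with $C^{-1}(Y^2+D^2)\le F\le C(Y^2+D^2)$ such that $D$ and $F$ are locally
absolutely continuous on $(0,\infty)$ and
\begin{equation}\label{h}
D'+\tfrac12Y^2\le CD^2,\qquad F'+\tfrac12\underline\mu Z^2\le CDF.
\end{equation}
\end{lemma}
\pf Let $\Sigma=2\nu d-PI$ and $g=\tr\big((\na u)^2\big)=\dv\dot u$. On $(\tau,T)$, \eqref{reg} gives
\[
u\in L^\infty(H^2),\qquad u_t\in L^\infty(V),\qquad\dot u\in L^\infty(H_0^1)\cap H^1(L^2),\qquad
\Sigma\in H^1(H^1).
\]
Hence each of $f=\nu|d|^2$, $\rho|\dot u|^2$, $Pg$ lies in $W^{1,1}(G\times(\tau,T))$ and satisfies
$\frac d{dt}\int f\,dx=\int\dot f\,dx$.

The $2\times2$ matrix $\na u$ has trace zero, so $(\na u)^2=\frac g2I$. The material derivative of
$\na u$ is $\na\dot u-(\na u)^2$. Therefore
\begin{equation}\label{kin}
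\dot d=d(\dot u)-\tfrac12gI,\qquad\dot g=2\tr(\na u\na\dot u).
\end{equation}
By \eqref{kin} and $\rho\dot u=\dv\Sigma$,
\[
D'=\int\dot\nu|d|^2dx+\int2\nu d:\na\dot u\,dx=\int\dot\nu|d|^2dx+\int Pg\,dx-Y^2.
\]
By \eqref{nudot} with $q=2$ and \eqref{e1} with $\phi=u$,
\begin{equation}\label{pg}
\Big|\int\dot\nu|d|^2dx\Big|+\Big|\int Pg\,dx\Big|\le CX^2Y\le\tfrac14Y^2+C_1D^2.
\end{equation}
This proves the first inequality in \eqref{h}.

Next take the material derivative of $\rho\dot u=\dv\Sigma$. Since $\dot\rho=0$ and $\dv u=0$,
\[
\rho\ddot u=\dv\big(\dot\Sigma-\Sigma(\na u)^T\big)
\]
in the sense of distributions. Both $\rho\ddot u$ and the matrix on the right are square
integrable on $G\times(\tau,T)$, so we may test with $\dot u$:
\[
\tfrac12(Y^2)'=-\int\dot\Sigma:\na\dot u\,dx+\int\Sigma:(\na\dot u\na u)\,dx.
\]
From \eqref{kin},
\begin{gather*}
\dot\Sigma:\na\dot u=2\nu|d(\dot u)|^2+2\dot\nu d:\na\dot u-\nu g^2-\dot Pg,\\
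\int\dot Pg\,dx=\frac d{dt}\int Pg\,dx-2\int P\tr(\na u\na\dot u)\,dx.
\end{gather*}
Thus $\Psi\triangleq\frac12Y^2-\int Pg\,dx$ satisfies
\[
\Psi'+2\int\nu|d(\dot u)|^2dx=\int\big(\nu g^2-2\dot\nu d:\na\dot u+2\nu d:(\na\dot u\na u)\big)dx
-3\int P\tr(\na u\na\dot u)\,dx.
\]
The integral on the left, with its factor $2$, is at least $\underline\mu Z^2$. By \eqref{nudot} with
$q=4$ and \eqref{e1} with $\phi=\dot u$, the right side is at most $CX^2Y^2+CXYZ$. Hence
$\Psi'+\frac12\underline\mu Z^2\le CDY^2$.

Put $F=\Psi+(C_1+1)D^2$. It is comparable to $Y^2+D^2$ by \eqref{pg}, and $(D^2)'\le CD^3$ by the
first inequality in \eqref{h}. The second inequality follows.\epf

\begin{lemma}\label{dec}
For all $t>0$,
\begin{gather}
\int\rho|u|^2(t)\,dx+4\int_0^tD\,ds=\int\rho_0^\eta|u_0^\eta|^2dx,\label{en}\\
tX^2(t)+t^2Y^2(t)+t^2\int_t^\infty Z^2ds\le C.\label{u1}
\end{gather}
If $\Om\ne\mr^2$, there is $\alpha=\alpha(\bar\rho,\underline\mu,\Om)>0$ such that
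\begin{equation}\label{u2}
X^2(t)+Y^2(t)\le Ce^{-\alpha t}\quad\text{for }t\ge1.
\end{equation}
\end{lemma}
\pf Testing the momentum equation with $u$ gives \eqref{en}. On $\mt^2$ let
$\bar u=\int\rho u\,dx/\int\rho\,dx$, which is constant in time. In the other cases let $\bar u=0$.
Then $E\triangleq\int\rho|u-\bar u|^2dx$ satisfies $E'=-4D$ and $E(0)\le\bar\rho\|u_0\|_2^2$. In particular
$\int_0^\infty D\,ds\le C$, and Gronwall's inequality applied to \eqref{h} gives
\begin{equation}\label{gr}
D(\sigma)+\int_s^\sigma Y^2\le CD(s),\qquad F(\sigma)+\int_s^\sigma Z^2\le CF(s)
\qquad(0<s<\sigma).
\end{equation}

Fix $0\le r<t$, and let $\ell=t-r$ and $t'=r+\ell/2$. Averaging the first inequality over
$s\in(r,t')$ yields
\[
D(\sigma)+\int_{t'}^\sigma Y^2\le CE(r)/\ell\qquad(\sigma\ge t').
\]
As $F\le C(Y^2+D^2)$ and $\int_0^\infty D\le C$, we get $\int_{t'}^tF\le CE(r)/\ell$. Averaging the
second inequality, with $\sigma=t$, over $s\in(t',t)$ gives $F(t)\le CE(r)/\ell^2$. Also
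$\int_t^\infty Z^2\le CF(t)$ by \eqref{gr}. Altogether,
\begin{equation}\label{master}
(t-r)X^2(t)+(t-r)^2\Big(Y^2(t)+\int_t^\infty Z^2ds\Big)\le CE(r).
\end{equation}
The choice $r=0$ is \eqref{u1}.

If $\Om\ne\mr^2$, Poincar\'e's inequality gives $E\le C(\Om)\bar\rho X^2$. On $\mt^2$ we use here that
$\bar u$ minimizes $\int\rho|u-k|^2dx$ over constant vectors $k$. Hence $E'\le-\alpha E$, and
\eqref{master} with $r=t-1$ gives \eqref{u2}.\epf

\section{Proofs of Theorems \ref{t1}--\ref{t3}}\label{s4}

We first solve the approximate problem. No uniformity in $\eta$ is needed here.

\begin{pro}\label{ex}
For every $\eta>0$, problem \eqref{ap}, \eqref{apdata} has a global regular solution.
\end{pro}
\pf {\it Step 1: Galerkin solutions.} Let $V_m$ be the span of the first $m$ eigenfunctions of $A$,
including the constants on $\mt^2$. These are smooth on $\overline G$. Given $v\in C([0,m];V_m)$,
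transport $\rho_0^\eta$ along the flow of $v$ to get $\rho$, and put $\nu=\omega_\eta*\beta(\rho)$. Since
$\rho\ge\inf\rho_0^\eta>0$, the condition
\begin{equation}\label{gal}
\rho(u_t+v\cdot\na u)-\dv(2\nu d(u))\perp V_m\quad\text{in }L^2
\end{equation}
is a linear ordinary differential system for $u(t)\in V_m$. We solve it with $u(0)$ equal to the
projection of $u_0^\eta$. Testing with $u$ gives the energy identity, so $\|u(t)\|_2\le R$ with $R$
independent of $v$ and $m$. If $\sup_t\|v\|_2\le R$, then \eqref{gal} also bounds $u_t$. Thus
$v\mapsto u$ is a continuous compact map of this ball into itself, and Schauder's theorem gives a
solution with $v=u$. For this solution $\rho$ and $\nu$ are $C^1$ in time, so $u$ is $C^2$ in time.

Fix $T$ and let $m\ge T$. In the rest of the proof, constants may depend on $\eta$, $G$, $T$ and the
data, but not on $m$. By the energy identity and Lemma \ref{com}, $u$ is bounded in
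$L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and $\na\nu,\nu_t,\na\nu_t$ are bounded.

{\it Step 2: a linear estimate.} Suppose that $w\in C^1([0,T];V_m)$ and
$\rho w_t-\dv(2\nu d(w))-f\perp V_m$. Testing with $Aw\in V_m$ gives
\[
c\|Aw\|_2^2=\int\big((\nu-c)\Delta w+2d(w)\na\nu+f-\rho w_t\big)\cdot Aw\,dx.
\]
Since $\delta\Lambda\le\frac12$, the first term can be absorbed, and
$\|w\|_{H^2}\le C(\|w_t\|_2+\|f\|_2+\|w\|_{H^1})$. Testing with $w_t$ gives
\[
\|\sqrt\rho\,w_t\|_2^2+\frac d{dt}\int\nu|d(w)|^2dx=\int\nu_t|d(w)|^2dx+\int f\cdot w_t\,dx.
\]
Let $\mathcal N(w)=\int(\nu|d(w)|^2+|w|^2)\,dx$, which is comparable to $\|w\|_{H^1}^2$. The two
relations show that, for some $\gamma>0$,
\begin{equation}\label{lin}
\frac d{dt}\mathcal N(w)+\gamma\big(\|w_t\|_2^2+\|w\|_{H^2}^2\big)\le C\big(\|f\|_2^2+\mathcal N(w)\big).
\end{equation}
Take $w=u$ and $f=-\rho u\cdot\na u$. By \eqref{gn},
$\|f\|_2^2\le C\|u\|_4^2\|\na u\|_4^2\le C\mathcal N(u)\|u\|_{H^2}$. Since $\int_0^T\mathcal N(u)\,dt\le C$,
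Young's and Gronwall's inequalities yield
\begin{equation}\label{g1}
\sup_{[0,T]}\|u\|_{H^1}^2+\int_0^T\big(\|u_t\|_2^2+b^2\big)dt\le C,\qquad b\triangleq1+\|u\|_{H^2}.
\end{equation}

{\it Step 3: the density.} Along the measure preserving flow $\Phi_t$ of $u$,
\[
|\na\rho|(\Phi_t(y),t)\le|\na\rho_0^\eta(y)|\exp\int_0^t|\na u|(\Phi_s(y),s)\,ds.
\]
We have $8|\na u|\le\gamma_0|\na u|^2/(Tb^2)+16Tb^2/\gamma_0$. Jensen's inequality in time,
\eqref{tru} and \eqref{g1} therefore give
\[
\|\na\rho(t)\|_8^8\le C\exp\Big(C\int_0^Tb^2ds\Big)\,
\frac1T\int_0^T\!\!\int e^{\gamma_0|\na u|^2/b^2}dxds\le C.
\]
Consequently $\|\rho_t\|_4\le\|u\|_8\|\na\rho\|_8\le C$.

{\it Step 4: the time derivative.} Differentiating \eqref{gal} in time shows that \eqref{lin} holds for
$w=u_t$, with
\[
f=-\rho_t(w+u\cdot\na u)-\rho(w\cdot\na u+u\cdot\na w)+\dv(2\nu_td(u)),\qquad
\|f\|_2\le Cb\,(1+\|w\|_{H^1}).
\]
Multiply \eqref{lin} by $t^2$, and use
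$2t\mathcal N(w)\le Ct\|w\|_2\|w\|_{H^2}\le\frac\gamma2t^2\|w\|_{H^2}^2+C\|w\|_2^2$. This gives
\[
\frac d{dt}\big(t^2\mathcal N(w)\big)+\frac\gamma2t^2\big(\|w_t\|_2^2+\|w\|_{H^2}^2\big)
\le Cb^2\big(1+t^2\mathcal N(w)\big)+C\|w\|_2^2.
\]
By \eqref{g1} and Gronwall's inequality, $tu_t$ is bounded in $L^2(0,T;H^2)$ and $tu_{tt}$ in
$L^2(0,T;L^2)$.

Now let $m\to\infty$. By the Aubin--Lions lemma \cite{Si87}, a subsequence of the velocities converges
in $C([0,T];L^2)\cap L^2(0,T;H^1)$ for every $T$. The densities, and with them the viscosities,
converge strongly by Lemma \ref{dl}. The limit $(\rho,u)$ has the regularity in \eqref{reg}, and
$\dv(2\nu d)-\rho\dot u$ is orthogonal to $L^2_\sigma$. It is therefore a gradient $\na P$ with
$\int P\,dx=0$. This field lies in $H^1(\tau,T;L^2)$, so $P\in H^1(\tau,T;H^1)$.\epf

\noindent{\bf Proof of Theorems \ref{t1}--\ref{t3}.}
Extend $\rho_0$ by zero to $\mm$, take $\eta=1/n$, and put
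$\rho_0^n=\omega_{1/n}*\max\{\rho_0,\bar\rho/n\}$. Choose $u_0^n\in C^\infty_{0,\sigma}(\Om)$ with
$u_0^n\to u_0$ in $L^2$ and $\|u_0^n\|_2\le\|u_0\|_2$. In the Cauchy problem let $G=G_n$ be a disc
containing $B_n$ and the support of $u_0^n$. Let $(\rho^n,u^n,P^n)$ be the solution from Proposition
\ref{ex}, with viscosity $\nu^n$ and acceleration $\dot u^n=u^n_t+u^n\cdot\na u^n$. The estimates of
Section \ref{s3} hold uniformly in $n$.

{\it Step 1: local bounds.} Fix $T$. We claim that there is $m_0>0$ such that, for large $n$,
\begin{equation}\label{mass}
\int_U\rho^n(t)\,dx\ge m_0\qquad(0\le t\le T),
\end{equation}
where $U=\Om$ if $\Om\ne\mr^2$, and $U$ is any sufficiently large disc otherwise. In the first case
this is conservation of mass. In the second, \eqref{en} gives
\[
\Big|\frac d{dt}\int\rho^n\varphi\,dx\Big|=\Big|\int\rho^nu^n\cdot\na\varphi\,dx\Big|
\le\bar\rho\|u_0\|_2\|\na\varphi\|_2,\qquad\varphi\in C_c^\infty(\mr^2).
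\]
Take $\varphi=\chi(\lambda^{-1}\log|x|)$, where $\chi$ is smooth and nonincreasing, equals $1$ on
$(-\infty,1]$ and vanishes on $[2,\infty)$. As $\lambda\to\infty$, we have $\varphi\uparrow1$ and
$\|\na\varphi\|_2^2=C/\lambda\to0$. A large fixed $\lambda$ gives \eqref{mass}.

If $w_U$ is the mean of $w$ on $U$, then \eqref{mass} implies
$\sqrt{m_0}\,|w_U|\le\|\sqrt{\rho^n}w\|_{L^2(U)}+\sqrt{\bar\rho}\,\|w-w_U\|_{L^2(U)}$. By Poincar\'e's
inequality,
\[
\|w\|_{L^2(U)}\le C_{U,T}\big(\|\sqrt{\rho^n}w\|_{L^2(U)}+\|\na w\|_{L^2(U)}\big),
\]
with $C_{U,T}$ independent of $n$. Apply this to $u^n$ and $\dot u^n$, and use Lemmas \ref{ell} and
\ref{dec}. We find that
\[
u^n\text{ is bounded in }L^2(0,T;H^1(U))\cap L^\infty(\tau,T;W^{1,4}(U)),\qquad
\dot u^n\text{ in }L^2(\tau,T;H^1(U)).
\]
Hence $u^n_t=\dot u^n-u^n\cdot\na u^n$ is bounded in $L^2(U\times(\tau,T))$.

{\it Step 2: the limit.} By the Aubin--Lions lemma and a diagonal argument, we may assume that for
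all $U,\tau,T$,
\[
u^n\to u\ \text{ uniformly on }\overline U\times[\tau,T],\qquad
u^n\rightharpoonup u\ \text{ in }L^2(0,T;H^1(U)).
\]
It follows that $u^n\to u$ in $L^1(U\times(0,T))$, that $\dot u^n\rightharpoonup\dot u$ in
$L^2(U\times(\tau,T))$, and that $u$ lies in the spaces of Definition \ref{def}.

By Lemma \ref{dl}, $\rho^n$ converges in $L^q_\loc(\mm\times[0,T])$ to the solution $\rho$ of the
continuity equation with velocity $u$ and datum $\rho_0$. So $\nu^n\to\beta(\rho)$ in the same space.
The lemma also gives the required bounds and time continuity of $\rho$ and $\mu(\rho)$. The function
$(\beta-\mu)(\rho)$ is the solution with datum $(\beta-\mu)(\rho_0)$. This datum vanishes in $\Om$ and
$u$ vanishes outside $\Om$, so the datum is itself a stationary solution. By uniqueness,
$\beta(\rho)=\mu(\rho)$ in $\Om$.

We can now pass to the limit in the weak form of \eqref{ap} and obtain \eqref{weak}. In the viscous
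term, $\nu^n$ converges strongly and $d(u^n)$ weakly. The inertial terms converge on $t\ge\tau$, and
by \eqref{en} their integrals over $0<t<\tau$ are $O(\tau)$ uniformly in $n$. Inequality \eqref{ei}
follows from \eqref{en} by lower semicontinuity. Finally, $\rho u\in L^\infty(0,\infty;L^2)$, and by
\eqref{weak} the map $t\mapsto\int\rho u\cdot\psi\,dx$ is continuous for each
$\psi\in C^\infty_{0,\sigma}$. Hence $\hat P(\rho u)\in C([0,\infty);L^2_w)$, and we have a global
weak solution.

{\it Step 3: regularity and decay.} By \eqref{e1}, \eqref{u1} and lower semicontinuity,
\[
\|\na u(t)\|_2\le Ct^{-1/2},\qquad\|\na u(t)\|_p\le Ct^{-1+1/p},\qquad
\|\sqrt\rho\,\dot u(t)\|_2\le Ct^{-1}.
\]
The first two bounds hold for every $t>0$, since $u^n(t)\to u(t)$, and the third for almost every
$t$. This proves \eqref{c4}. For $t>0$ the gradients $\na P^n=\dv(2\nu^nd(u^n))-\rho^n\dot u^n$ converge
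in the sense of distributions. Their limit is a gradient $\na P$, and
\begin{equation}\label{mom}
\dv(2\mu(\rho)d)-\na P=\rho\dot u\in L^\infty(\tau,T;L^2).
\end{equation}
This completes \eqref{c1}.

On $\mt^2$ and $\mr^2$, \eqref{mom} shows that $\na P(t)\in H^{-1}$, so we may apply $Q$ and $\hat P$
to \eqref{mom}. The result is
\[
\na\big(P+R_iR_j(2\mu(\rho)d_{ij})\big)=-Q(\rho\dot u),\qquad
\partial_k\big(\hat P\otimes Q(2\mu(\rho)d)\big)_{ij}=Q_{kj}\big(\hat P(\rho\dot u)\big)_i,
\]
which gives \eqref{c2}.

Lastly let $\Om\ne\mr^2$. By Step 1, $u\in L^\infty(\tau,T;W^{1,4})$. Thus $u$ is bounded on
$\Om\times(\tau,T)$, and $\sqrt\rho\,u_t=\sqrt\rho\,\dot u-\sqrt\rho\,u\cdot\na u\in L^\infty(\tau,T;L^2)$.
By Lemma \ref{ell}, $P^n$ is bounded in $L^\infty(\tau,T;L^p)$, and we take $P$ to be its weak-$*$ limit,
which has zero mean. Lemma \ref{ell} and \eqref{u2} give
\[
\|\na u^n(t)\|_p+\|P^n(t)\|_p\le Ce^{-\alpha t/2}\qquad(t\ge1).
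\]
This bound passes to the limit, after changing $P$ on a null set of times. Hence \eqref{c3} holds,
and the three theorems are proved.\epf

\begin{thebibliography}{99}\small
\bibitem{AF} R. A. Adams, J. J. F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{BN} H. Brezis, H.-M. Nguyen, The Jacobian determinant revisited, \emph{Invent. Math.}
185 (2011), 17--54.

\bibitem{DM} R. Danchin, P. B. Mucha, The incompressible Navier--Stokes equations in vacuum,
\emph{Comm. Pure Appl. Math.} 72 (2019), 1351--1385.

\bibitem{De} B. Desjardins, Regularity results for two-dimensional flows of multiphase viscous
fluids, \emph{Arch. Rational Mech. Anal.} 137 (1997), 135--158.

\bibitem{De2} B. Desjardins, Linear transport equations with initial values in Sobolev spaces and
application to the Navier--Stokes equations, \emph{Differential Integral Equations} 10 (1997),
577--586.

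\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and
Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{FLW} X. Fan, B. L\"u, X. Wang, Hardy space and exponential decay of inhomogeneous
Navier--Stokes system in $\mr^2$, arXiv:2610.04884.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes
Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, Global well-posedness of inhomogeneous
Navier--Stokes equations with bounded density, \emph{Int. Math. Res. Not.} (2025).

\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional
compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995),
215--254.

\bibitem{HW} X. Huang, Y. Wang, Global strong solution with vacuum to the two dimensional
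density-dependent Navier--Stokes system, \emph{SIAM J. Math. Anal.} 46 (2014), 1771--1788.

\bibitem{Ka} A. V. Kazhikhov, Solvability of the initial-boundary value problem for the equations
of motion of an inhomogeneous viscous incompressible fluid, \emph{Dokl. Akad. Nauk SSSR} 216
(1974), 1008--1010.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible
Models}, Oxford University Press, 1996.

\bibitem{LSZ} B. L\"u, X. Shi, X. Zhong, Global existence and large time asymptotic behavior of
strong solutions to the Cauchy problem of 2D density-dependent Navier--Stokes equations with
vacuum, \emph{Nonlinearity} 31 (2018), 2617--2632.

\bibitem{PZ} M. Paicu, P. Zhang, Striated regularity of 2-D inhomogeneous incompressible
Navier--Stokes system with variable viscosity, arXiv:1711.04490.

\bibitem{PW} Y. Peng, H. Wang, On regularity and stability results of global weak solutions to
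two-dimensional Navier--Stokes equations with density-dependent viscosity and vacuum,
arXiv:2611.12759.

\bibitem{Si87} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146
(1987), 65--96.

\bibitem{Si90} J. Simon, Nonhomogeneous viscous incompressible fluids: existence of velocity,
density, and pressure, \emph{SIAM J. Math. Anal.} 21 (1990), 1093--1117.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem{Wa} H. Wang, Global existence and uniqueness of Lions' weak solutions for the 2D
inhomogeneous Navier--Stokes equations in bounded domains, arXiv:2610.41637.

\bibitem{We} H. C. Wente, An existence theorem for surfaces of constant mean curvature,
\emph{J. Math. Anal. Appl.} 26 (1969), 318--344.
\end{thebibliography}

\end{document}
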